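\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\st}{\, ;\,}
\newcommand{\set}[2]{\{#1 \st #2\}}
\newcommand{\seq}[2]{\langle #1 \st #2\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\power}{\mathcal{P}}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\UCP}{UCP}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
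\DeclareMathOperator{\Ult}{Ult}

\begin{document}
\title{Capturing powersets by countably complete ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the ultrapower by a countably complete ultrafilter can be correct about large powersets without being closed under long sequences. We show that, under GCH, any ultrapower containing \(\power(\nu^+)\) is closed under \(\nu\)-sequences. In particular, under GCH a cardinal is supercompact exactly when its strongness is witnessed by ultrapowers. We then show, relative to a supercompact cardinal, that this fails without GCH: the strongness of the least strong cardinal \(\kappa\) can be witnessed by ultrapowers, although \(\kappa\) is not even \(\kappa^+\)-supercompact. Finally, the loss of one cardinal in the first result is necessary, since it is consistent with GCH that an ultrapower with critical point \(\kappa\) contains \(V_{\kappa+2}\) while \(\kappa\) is not \(\kappa^+\)-supercompact.
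\end{abstract}
\keywords{Capturing property, ultrapower, strong cardinal, supercompact cardinal, GCH}
\subjclass[2020]{03E55, 03E35}
\maketitle

\section{Introduction}

There are two standard ways of asking the target of an elementary embedding \(j\colon V\to M\) to resemble \(V\). Requiring \(M\) to contain large powersets leads to strong cardinals, and requiring it to be closed under long sequences leads to supercompact cardinals. Embeddings of the first kind are usually given by extenders, and those of the second kind by single ultrafilters. One may wonder whether this is an accident. Can the ultrapower by a single ultrafilter be correct about a large powerset for any reason other than closure?

The first instance of this problem is due to Steel, who asked whether the ultrapower by a normal measure on \(\kappa\) can contain \(\power(\kappa^+)\). Such an ultrapower is never closed under \(\kappa^+\)-sequences, but Cummings~\cite{Cummings1993} showed that the answer is consistently yes. Habi\v{c} and Honz\'ik~\cite{HH} write \(\CP(\kappa,\lambda)\) for the statement that some normal ultrapower on \(\kappa\) contains \(\power(\lambda)\), and they proved that this \emph{capturing property} can hold for all \(\lambda<2^\kappa\), with \(2^\kappa\) large, at the least measurable cardinal. These examples are confined to cardinals below \(2^\kappa\), as no measure on \(\kappa\) can capture \(V_{\kappa+2}\). We shall treat the general problem, in which the ultrafilter may live on any set. By an \emph{ultrapower embedding} we always mean the embedding \(j\colon V\to\Ult(V,U)\) given by a countably complete ultrafilter \(U\).

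\begin{definition}
For cardinals \(\kappa\) and \(\lambda\), the \emph{ultrafilter capturing property} \(\UCP(\kappa,\lambda)\) states that there is an ultrapower embedding \(j\colon V\to M\) with critical point \(\kappa\) such that \(\power(\lambda)\subseteq M\). We call \(\kappa\) \emph{ultrapower-strong} if \(\UCP(\kappa,\lambda)\) holds for every \(\lambda\).
\end{definition}

Thus \(\kappa\) is ultrapower-strong when every set belongs to an ultrapower with critical point \(\kappa\). Both \(\CP(\kappa,\lambda)\) and the \(\lambda\)-supercompactness of \(\kappa\) imply \(\UCP(\kappa,\lambda)\). Supercompact cardinals are therefore ultrapower-strong, and ultrapower-strong cardinals are strong.

In Section~\ref{sec:closure} we prove that, under GCH, capturing and closure are the same thing up to one cardinal.

\begin{mainthm}\label{main:GCH}
Assume GCH. If \(j\colon V\to M\) is an ultrapower embedding, \(\nu\) is an infinite cardinal and \(\power(\nu^+)\subseteq M\), then \(M\) is closed under \(\nu\)-sequences. In particular, a cardinal is ultrapower-strong if and only if it is supercompact.
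\end{mainthm}

In Section~\ref{sec:least} we show that this equivalence is not a theorem of ZFC. The phenomenon found by Cummings can occur at all levels of the cumulative hierarchy at once, with a fixed critical point.

\begin{mainthm}\label{main:least}
Relative to a supercompact cardinal, it is consistent that the least strong cardinal \(\kappa\) is ultrapower-strong but not \(\kappa^+\)-supercompact. In this model GCH holds from \(\kappa\) on, and for every regular \(\nu>\kappa\) the property \(\UCP(\kappa,\nu)\) is witnessed by an ultrafilter on \(\nu\).
\end{mainthm}

These ultrafilters capture as many powersets as they possibly can, because an ultrafilter on \(\nu\) never captures \(\power(2^\nu)\). A variation of the construction shows that \(\nu^+\) cannot be lowered to \(\nu\) in Main Theorem~\ref{main:GCH}.

\begin{mainthm}\label{main:sharp}
Relative to a supercompact cardinal, it is consistent with GCH that some ultrafilter on \(\kappa^+\) has an ultrapower embedding \(j\colon V\to M\) with critical point \(\kappa\) and \(V_{\kappa+2}\subseteq M\), while \(\kappa\) is the least strong cardinal and is not \(\kappa^+\)-supercompact.
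\end{mainthm}

The closest earlier work on the passage from capturing to closure is that of Goldberg~\cite{GoldbergSC,GoldbergUA}. Assuming the Ultrapower Axiom, he proves that certain canonical ultrapowers are closed by showing that they contain the relevant powersets and have a tight covering property. Main Theorem~\ref{main:GCH} obtains the covering property for all sufficiently strong ultrapowers from cardinal arithmetic alone. On the other side, Apter and Cummings~\cite{AC} showed that the least strong cardinal can be strongly compact. We borrow their method of making \(\kappa\) the least strong cardinal; the new problem is to witness its strongness by ultrafilters.

\section{Capturing and closure}\label{sec:closure}

Let \(j\colon V\to M\) be an ultrapower embedding and let \(a\) be the point represented by the identity function, so that every element of \(M\) has the form \(j(f)(a)\). For a regular uncountable cardinal \(\nu\) we put
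\[\delta_\nu=\cf^M(\sup j[\nu])\,.\]
This is a regular cardinal of \(M\) whose cofinality in \(V\) is \(\nu\). Its role as a measure of the closure of \(M\) goes back to Ketonen~\cite{Ketonen}. The next lemma is known (see~\cite{GoldbergSC,GoldbergUA}).

\begin{lemma}\label{lem:ketonen}
Let \(\nu\) be regular and uncountable, and let \(Y\in M\) be a club in \(\sup j[\nu]\) of order type \(\delta_\nu\).
\begin{enumerate}
\item The set \(I=j^{-1}[Y]\) is unbounded in \(\nu\).
\item Every subset of \(M\) of size \(\nu\) is covered by an element of \(M\) of size at most \(\delta_\nu\) in \(M\).
\item If \(\rho\) is a cardinal with \(\delta_\nu<\rho^+\) and \(\power(\rho)\subseteq M\), then \(M\) is closed under \(\nu\)-sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
The first clause holds because \(j\) is continuous at ordinals of countable cofinality. Any \(\nu\) many elements of \(M\) can therefore be listed as \(j(f_i)(a)\) for \(i\in I\). Let \(\vec f=\seq{f_i}{i\in I}\). The function \(y\mapsto j(\vec f)_y(a)\) on \(Y\cap j(I)\) belongs to \(M\) and sends \(j(i)\) to \(j(f_i)(a)\), which gives (2).

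Under the hypothesis of (3) we have \(H_{\rho^+}\subseteq M\), so \(M\) contains a cofinal map from \(\nu\) to \(\delta_\nu\). Hence \(\delta_\nu=\nu\leq\rho\), and every subset of \(Y\) is in \(M\). Restricting the function above to \(j[I]\), we recover the given \(\nu\)-sequence in \(M\).
\end{proof}

We now show, in ZFC, that \(\delta_\nu\) can only be large if GCH fails badly at \(\delta_\nu\) in \(M\). The proof separates traces on \(Y\) by their first differences. A similar separation of traces on a minimal cover is the key step in You's recent proof~\cite{You} that GCH below a strongly compact cardinal implies GCH everywhere.

\begin{theorem}\label{thm:gap}
Let \(j\colon V\to M\) be an ultrapower embedding, let \(\nu\) be regular and uncountable, and let \(\delta=\delta_\nu\). Suppose that \(\lambda\leq\delta\) is a regular cardinal with \(\lambda^\nu=\lambda\). Then some cardinal of \(M\) in the interval \((\delta,(2^\delta)^M]\) has cofinality \(\lambda\) in \(V\).
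\end{theorem}

\begin{proof}
Fix \(Y\) and \(I\) as in Lemma~\ref{lem:ketonen}. Choose \(\vec f=\seq{f_\beta}{\beta<\lambda}\) with \(j(f_\beta)(a)=\beta\). Define \(g\colon j(\lambda)\to\lambda\) by letting \(g(\xi)=j(\vec f)_\xi(a)\) if this is an ordinal below \(\lambda\), and \(g(\xi)=0\) otherwise. Then \(g\in M\) and \(g(j(\beta))=\beta\) for all \(\beta<\lambda\). This is where we use that \(j\) is an ultrapower embedding.

To each \(\pi\colon\nu\to\lambda\) we associate its \emph{trace}
\[t_\pi=(g\circ j(\pi))\rest Y\in M\,.\]
The traces have the following two properties.
\begin{enumerate}
\item[(a)] If \(i\in I\), then \(t_\pi(j(i))=\pi(i)\).
\item[(b)] If \(\pi\) and \(\pi'\) agree below \(i\), then \(t_\pi\) and \(t_{\pi'}\) agree below \(j(i)\).
\end{enumerate}
Call a set \emph{small} if it belongs to \(M\) and has size less than \(\delta\) there. We claim that the set of traces cannot be covered by fewer than \(\lambda\) many small sets.

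Suppose that it is covered by the small sets \(Z_\xi\) for \(\xi<\chi\), where \(\chi<\lambda\). We may assume that they consist of functions from \(Y\) to \(\lambda\). The first points of difference of pairs of elements of \(Z_\xi\) form a small set, which is bounded in \(\sup j[\nu]\) by the definition of \(\delta\). So there is an \(i_\xi<\nu\) such that distinct elements of \(Z_\xi\) differ below \(j(i_\xi)\). Now let \(i\in I\) be at least \(i_\xi\) and let \(\sigma\colon i\to\lambda\). By (b), all \(\pi\supseteq\sigma\) with \(t_\pi\in Z_\xi\) have the same trace, and by (a) they have the same value at \(i\). If there is such a \(\pi\), we say that \(\xi\) \emph{predicts} this value from \(\sigma\).

Define \(\pi\colon\nu\to\lambda\) by recursion so that, for each \(i\in I\), the value \(\pi(i)\) differs from the at most \(\chi\) many values predicted from \(\pi\rest i\). Pick \(\xi\) with \(t_\pi\in Z_\xi\) and \(i\in I\) above \(i_\xi\). Then \(\xi\) predicts \(\pi(i)\) from \(\pi\rest i\), and this contradiction proves the claim.

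Assume now that the conclusion of the theorem fails. Since \(\cf(\delta)=\nu<\lambda\), no cardinal of \(M\) in \([\delta,(2^\delta)^M]\) has cofinality \(\lambda\) in \(V\). We show, by induction on the \(M\)-cardinals \(\theta\leq(2^\delta)^M\), that if \(B\in M\) has size \(\theta\) in \(M\), then any \(A\subseteq B\) of size at most \(\lambda\) is covered by fewer than \(\lambda\) many small sets. This is trivial for \(\theta<\delta\). Otherwise identify \(B\) with \(\theta\). If \(\cf(\theta)>\lambda\), then \(A\) is bounded in \(\theta\) and the induction hypothesis applies. If \(\cf(\theta)<\lambda\), then \(A\) is a union of fewer than \(\lambda\) many bounded sets, and we use the induction hypothesis and the regularity of \(\lambda\).

Finally, there are at most \(\lambda^\nu=\lambda\) many traces. They all lie in the set of functions from \(Y\) to \(\lambda\) in \(M\), which has size \(2^\delta\) there because \(\lambda\leq\delta\). So the traces are covered by fewer than \(\lambda\) many small sets, contrary to the claim.
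\end{proof}

Under GCH this yields a covering theorem for arbitrary ultrapowers, with a bound that does not depend on the ultrafilter.

\begin{corollary}\label{cor:cover}
Assume GCH. If \(j\colon V\to M\) is an ultrapower embedding and \(\nu\) is regular and uncountable, then \(\delta_\nu<\nu^{++}\). Hence every subset of \(M\) of size \(\nu\) is covered by an element of \(M\) whose size in \(V\) is at most \(\nu^+\).
\end{corollary}

\begin{proof}
If \(\delta_\nu\geq\nu^{++}\), then Theorem~\ref{thm:gap} applies to both \(\lambda=\nu^+\) and \(\lambda=\nu^{++}\). But \(M\) satisfies GCH, so the interval in the theorem contains only one cardinal of \(M\). The second assertion follows from Lemma~\ref{lem:ketonen}(2).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:GCH}]
Every ultrapower is closed under \(\omega\)-sequences. For regular uncountable \(\nu\), use Corollary~\ref{cor:cover} and Lemma~\ref{lem:ketonen}(3) with \(\rho=\nu^+\). If \(\nu\) is singular, the regular case shows that \(M\) is closed under sequences of length less than \(\nu\), and any \(\nu\)-sequence is a union of \(\cf(\nu)\) many of these. The last assertion of the theorem follows at once.
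\end{proof}

The characterization of supercompactness needs much less than GCH.

\begin{corollary}\label{cor:bounded}
Suppose there is an \(\eta<\kappa\) such that \(2^\alpha\leq\alpha^{+\eta}\) for all infinite cardinals \(\alpha<\kappa\). Then \(\kappa\) is ultrapower-strong if and only if it is supercompact.
\end{corollary}

\begin{proof}
Let \(\kappa\) be ultrapower-strong. Then \(V_\kappa\prec_{\Sigma_2}V\), so the bound holds for all infinite \(\alpha\), both in \(V\) and in every ultrapower with critical point \(\kappa\). Given a regular \(\nu\geq\kappa\), take a cardinal \(\rho\) above \(\kappa\) many regular cardinals \(\lambda\) satisfying \(\lambda^\nu=\lambda\), and let \(j\colon V\to M\) witness \(\UCP(\kappa,\rho)\). The interval in Theorem~\ref{thm:gap} contains fewer than \(\kappa\) many cardinals of \(M\), so \(\delta_\nu<\rho\). Now apply Lemma~\ref{lem:ketonen}(3).
\end{proof}

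Another immediate consequence of Main Theorem~\ref{main:GCH} is that, under GCH, superstrong ultrapower embeddings are almost huge.

\begin{corollary}\label{cor:superstrong}
Assume GCH. If \(j\colon V\to M\) is an ultrapower embedding with critical point \(\kappa\) and \(V_{j(\kappa)}\subseteq M\), then \(M\) is closed under sequences of length less than \(j(\kappa)\).
\end{corollary}

The constructions in the next section are designed to capture a bounded part of \(V_{j(\kappa)}\), so they leave the following open.

\begin{question}
Does Corollary~\ref{cor:superstrong} hold without GCH?
\end{question}

\section{Capturing at the least strong cardinal}\label{sec:least}

We turn to Main Theorems~\ref{main:least} and~\ref{main:sharp}, which we shall prove together. Cummings turns an extender embedding \(j\colon V\to N\) into a normal ultrapower by making \(2^\kappa\) as large as the number of generators of \(j\). This will not work for us, since it enlarges \(V_{\kappa+2}\) beyond what the embedding can capture. Instead we shall follow \(j\) by a second embedding \(k\colon N\to N'\) which is the identity below \(j(\kappa)\), and arrange that all the sets we want to capture are generated by a single point of \(N'\).

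The embedding \(k\) will be a generic ultrapower of \(N\). We will find the required generic filter over \(N\) inside \(V\), and write the generators of \(j\) into it by hand, much as in Woodin's surgery argument. For Main Theorem~\ref{main:least} the forcing involved is Cohen forcing. For Main Theorem~\ref{main:sharp}, where GCH has to be preserved, it is a Suslin forest.

\subsection{The forcing notions}

A poset is \emph{\(\leq\gamma\)-strategically closed} if player II, who moves at even and limit stages, has a strategy for continuing a descending sequence of conditions through length \(\gamma+1\). It is \emph{\(<\alpha\)-strategically closed} if this holds for all \(\gamma<\alpha\). We use the standard facts about Easton iterations and the lifting of embeddings from~\cite{Handbook}.

Let \(\alpha\) be inaccessible. For a set \(X\) we write \(\C(\alpha,X)\) for the poset of partial functions from \(X\) to \(\alpha\) of size less than \(\alpha\). It is \(<\alpha\)-closed and \(\alpha^+\)-Knaster, and for \(|X|\geq\alpha\) it adds \(|X|\) many Cohen subsets of \(\alpha\). We write \(\S_\alpha\) for the forcing which adds, by initial segments, a nonreflecting stationary set of ordinals of countable cofinality below \(\alpha\). It has size \(\alpha\) and is \(<\alpha\)-strategically closed.

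To handle long Cohen products we need a form of Shelah's approachability property, close to the very weak square of Foreman and Magidor~\cite{FM}.

\begin{definition}
Let \(\kappa\) be inaccessible and let \(\mu>\kappa\) be a cardinal of cofinality \(\kappa\). An \emph{approaching sequence} for \(\mu\) is a sequence \(\seq{\mathcal A_\beta}{\beta<\mu^+}\), with \(\mathcal A_\beta\subseteq[\beta]^{\leq\kappa}\) and \(|\mathcal A_\beta|\leq\mu\), such that every \(\gamma<\mu^+\) of cofinality \(\kappa^+\) has a cofinal subset of order type \(\kappa^+\) whose proper initial segments all lie in \(\bigcup_{\beta<\gamma}\mathcal A_\beta\).

We write \((*)_\kappa\) for the statement that GCH holds from \(\kappa\) on and every such \(\mu\) has an approaching sequence.
\end{definition}

Note that \((*)_\kappa\) is preserved by any forcing of size \(\kappa\) which keeps \(\kappa\) inaccessible.

\begin{lemma}\label{lem:ground}
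Relative to a supercompact cardinal, it is consistent that \(\kappa\) is supercompact, there is no inaccessible cardinal above \(\kappa\), and \((*)_\kappa\) holds.
\end{lemma}

\begin{proof}
Cut off the universe at the least inaccessible above \(\kappa\), if there is one, and make the supercompactness of \(\kappa\) indestructible by \(<\kappa\)-directed closed forcing~\cite{Laver}. Then force GCH from \(\kappa\) on with the usual iteration of Cohen forcings at successor cardinals above \(\kappa\).

For a cardinal \(\mu>\kappa\) of cofinality \(\kappa\), let \(\A_\mu\) consist of the sequences \(\seq{\mathcal A_\beta}{\beta\leq\gamma}\), for \(\gamma<\mu^+\), which satisfy the definition of an approaching sequence up to and including their height \(\gamma\). The order is end-extension. This poset has size \(\mu^+\), and it is \(<\kappa\)-directed closed since nothing is required at limits of small cofinality.

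It is also \(\leq\rho\)-strategically closed for every \(\rho<\mu\). At each of her moves, player II adds a new top entry, consisting of all subsets of size at most \(\kappa\) of the set of heights of her earlier moves. There are fewer than \(\mu\) many of these. At a limit stage of cofinality \(\kappa^+\), any cofinal set of her heights of order type \(\kappa^+\) then meets the requirement. It follows by induction on \(\gamma<\mu^+\) that the conditions of height at least \(\gamma\) are dense, the limit step being an intersection of \(\cf(\gamma)<\mu\) many dense open sets. So \(\A_\mu\) adds an approaching sequence.

Iterate the posets \(\A_\mu\), taking inverse limits at all set stages. For each regular \(\rho\geq\kappa\), the iteration factors as a forcing with a dense subset of size at most \(\rho\) followed by a \(\leq\rho\)-strategically closed forcing. It therefore preserves cofinalities and GCH from \(\kappa\) on, and it forces \((*)_\kappa\). Both of our class iterations have \(<\kappa\)-directed closed initial segments and increasingly distributive tails, so \(\kappa\) remains supercompact.
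\end{proof}

The last forcing adds a coherent Suslin forest. Suslin forests were first forced by Jech~\cite{Jech}, and coherent ones by Eskew~\cite{Eskew}. Our version also equips the forest with the analogue of an ascent path through a tree (see~\cite{BR}).

Let \(\alpha\) be inaccessible. For functions with the same domain, \(f=^*f'\) means that they differ at fewer than \(\alpha\) many points. A condition in \(\F_\alpha\) is a sequence \(p=\seq{p_x}{x<\alpha}\) of functions from a common domain \(T_p\in[\alpha^{++}]^{\leq\alpha}\) to \(\alpha\), such that \(p_x=^*p_y\) for all \(x,y<\alpha\). We let \(q\leq p\) if \(T_q\supseteq T_p\) and \(q_x\rest T_p=p_x\) for all sufficiently large \(x<\alpha\). Given a generic \(F\subseteq\F_\alpha\), let
\[\Q_F=\set{f\colon T_p\to\alpha}{p\in F\text{ and }f=^*p_0}\,,\]
ordered by reverse inclusion.

For each \(T\in[\alpha^{++}]^{\leq\alpha}\) there is a condition in \(F\) with domain \(T\), and any two such conditions agree for all large \(x\). The elements of \(\Q_F\) with domain \(T\) thus form a single \(=^*\)-class, of size at most \(\alpha\). Elements of \(\Q_F\) can be restricted to smaller domains and extended to larger ones.

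\begin{lemma}\label{lem:forest}
Let \(\alpha\) be inaccessible, with \(2^\alpha=\alpha^+\) and \(2^{\alpha^+}=\alpha^{++}\).
\begin{enumerate}
\item \(\F_\alpha\) is \(<\alpha\)-directed closed, \(\leq\alpha\)-closed, \(\alpha^{++}\)-cc, and has size \(\alpha^{++}\).
\item In \(V[F]\), every dense open \(D\subseteq\Q_F\) is \emph{sealed} by some \(T\in[\alpha^{++}]^{\leq\alpha}\), meaning that every \(f\in\Q_F\) with \(T\subseteq\dom(f)\) lies in \(D\).
\item In \(V[F]\), the poset \(\Q_F\) is \(<\alpha\)-closed, \(\leq\alpha\)-distributive and \(\alpha^+\)-cc.
\end{enumerate}
In particular, both posets preserve cofinalities and GCH.
\end{lemma}

\begin{proof}
(1) Given a directed family of fewer than \(\alpha\) many conditions \(p\), the functions \(p_x\) are pairwise compatible for all \(x\) from some \(x_0\) on. Their unions give a lower bound, if we repeat the entry at \(x_0\) for \(x<x_0\).

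Now let \(\seq{p^i}{i<\alpha}\) be descending, with domains \(T_i\). We can choose an increasing chain of functions \(f_i=^*p^i_0\): let \(f_i\) agree with the earlier functions on their domains and with \(p^i_0\) elsewhere. We claim that for any such chain, with union \(f\), there is a lower bound \(q\) with \(q_0=^*f\). Pick a strictly increasing sequence of ordinals \(x_i<\alpha\) such that \(\seq{p^{i'}_x}{i'\leq i}\) is an increasing chain whenever \(x\geq x_i\). Let \(q_x\) agree with \(\bigcup\set{p^i_x}{x_i\leq x}\) where this is defined, and with \(f\) elsewhere. The union has fewer than \(\alpha\) many terms, so \(q_x=^*f\). Also \(q_x\rest T_i=p^i_x\) for \(x\geq x_i\), which proves the claim.

Two conditions with the same restriction to the intersection of their domains are compatible. The chain condition follows by a \(\Delta\)-system argument, and the size is immediate.

(2) Suppose that \(p^0\) forces \(\dot D\) to be dense and open. We build a descending sequence \(\seq{p^i}{i<\alpha}\) together with a chain of functions \(f_i=^*p^i_0\), handling limit stages as in (1). Write \(f[\varepsilon]\) for the result of overwriting \(f\) by a partial function \(\varepsilon\). By bookkeeping, each partial function \(\varepsilon\) from \(\bigcup_iT_i\) to \(\alpha\) of size less than \(\alpha\) can be considered at some step \(i\) with \(\dom(\varepsilon)\subseteq T_i\).

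At that step \(p^i\) forces \(f_i[\varepsilon]\) to be in \(\Q_{\dot F}\). Choose \(p^{i+1}\leq p^i\) and \(f'\supseteq f_i[\varepsilon]\) such that \(p^{i+1}\) forces \(f'\in\dot D\). After extending both, we may assume that \(\dom(f')=T_{i+1}\), and then \(f'=^*p^{i+1}_0\). Let \(f_{i+1}\) agree with \(f_i\) on \(T_i\) and with \(f'\) elsewhere, so that \(f_{i+1}[\varepsilon]=f'\).

At the end let \(f=\bigcup_if_i\) and take a lower bound \(q\) with \(q_0=^*f\). This condition forces that every element of \(\Q_{\dot F}\) with domain \(T_q\) has the form \(f[\varepsilon]\), and so lies in \(\dot D\). Thus \(q\) forces that \(T_q\) seals \(\dot D\).

(3) Closure holds because a union of fewer than \(\alpha\) many sets of size less than \(\alpha\) has size less than \(\alpha\). Any \(\alpha\) many dense open sets are sealed by a single \(T\), so their intersection is dense. Finally, let \(A\) be a maximal antichain and let \(T\) seal its downward closure. Each of the at most \(\alpha\) many conditions with domain \(T\) extends an element of \(A\), and every condition is compatible with one of them. Hence \(|A|\leq\alpha\).
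\end{proof}

\subsection{From extenders to ultrafilters}

We say that a definable embedding \(j\colon V\to N\) with critical point \(\kappa\) is a \emph{closed \((\kappa,\lambda)\)-extender embedding} if \(\kappa^+\leq\lambda<j(\kappa)\), the model \(N\) is closed under \(\kappa\)-sequences, and
\[N=\set{j(f)(b)}{f\colon\kappa\to V,\ b<\lambda}\,.\]
Such embeddings have the following covering property:
\begin{equation}\label{eq:cover}
\begin{gathered}
\text{if \(B\in N\), \(B\subseteq j(X)\) and \(|B|^N\leq j(\kappa)\),}\\
\text{then \(B\subseteq j(T)\) for some \(T\in[X]^{\leq\kappa}\).}
\end{gathered}
\end{equation}
Indeed, write \(B=j(f)(b)\) with \(f\colon\kappa\to[X]^{\leq\kappa}\), and let \(T\) be the union of the values of \(f\).

We will use three known facts about strong cardinals. The first is standard, and comes from taking the hull of \(V_\lambda\) and the range of a \(\lambda\)-strongness embedding.

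\begin{fact}\label{fact:extender}
If \(\kappa\) is strong and \(\lambda\) is a beth fixed point of cofinality greater than \(\kappa\), then there is a closed \((\kappa,\lambda)\)-extender embedding \(j\colon V\to N\) with \(V_\lambda\subseteq N\). If \(j(\kappa)\) is as small as possible, then \(\kappa\) is not strong in \(N\).
\end{fact}

\begin{fact}[{\cite[Lemma 2.1]{AC}}]\label{fact:AC}
If \(\kappa\) is strong and \(i\colon V\to M\) witnesses that \(\kappa\) is \(2^\kappa\)-supercompact, then \(\kappa\) is strong in \(M\). In particular, the least strong cardinal \(\kappa\) is not \(2^\kappa\)-supercompact.
\end{fact}

\begin{fact}[\cite{Hamkins}]\label{fact:gap}
Adding a Cohen real and then forcing with a \(\leq\omega_1\)-strategically closed poset creates no new strong cardinals.
\end{fact}

The next lemma produces our ultrafilters. Its use of an independent family to pull a filter on a forcing notion back to an ultrafilter on a set is reminiscent of the separation of variables of Malliaris and Shelah~\cite{MS}.

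\begin{lemma}\label{lem:absorb}
Let \(j\colon V\to N\) be a definable embedding with critical point \(\kappa\). Let \(\nu\) be a cardinal with \(\kappa\leq\nu=\nu^{<\kappa}<j(\kappa)\) and \(\power(\nu)\subseteq N\), and put \(\theta=2^\nu\). Suppose that \(\R\) is a poset and \(\dot t\) is an \(\R\)-name for a function from \(\theta\) to \(\kappa\), with the following properties.
\begin{enumerate}
\item[(a)] Every extension by \(\R\) has an elementary embedding \(i\colon V\to M\), with critical point \(\kappa\) and \(M\) transitive, such that \(\set{\langle i(\beta),t(\beta)\rangle}{\beta<\theta}\) belongs to \(M\) and has size less than \(i(\kappa)\) there.
\item[(b)] For every \(h\colon\theta\to j(\kappa)\) there is, in \(V\), a \(j(\R)\)-generic filter \(K\) over \(N\) such that \(j(\dot t)^K(j(\beta))=h(\beta)\) for all \(\beta<\theta\).
\end{enumerate}
Then \(\UCP(\kappa,\nu)\) is witnessed by an ultrafilter on \(\nu\).
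\end{lemma}

\begin{proof}
By a theorem of Engelking and Kar\l owicz~\cite{EK}, there are functions \(f_\beta\colon\nu\to\kappa\), for \(\beta<\theta\), such that for every partial function \(s\) from \(\theta\) to \(\kappa\) of size less than \(\kappa\) there is an \(x<\nu\) with \(f_\beta(x)=s(\beta)\) for all \(\beta\in\dom(s)\).

Work for a moment in an extension by \(\R\), with \(i\) as in (a). By elementarity there is an \(x<i(\nu)\) such that \(i(f_\beta)(x)=t(\beta)\) for all \(\beta<\theta\). Deriving an ultrafilter from \(i\) and \(x\), we see that \(\R\) forces the following statement: there is a \(V\)-ultrafilter on \(\nu\) which is \(\kappa\)-complete for sequences from \(V\), gives a wellfounded ultrapower of \(V\), and contains the set \(\set{y<\nu}{f_\beta(y)=\dot t(\beta)}\) for each \(\beta<\theta\). That \(\R\) forces this is a first-order fact about \(V\), so we may apply \(j\) to it.

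Fix a bijection \(e\colon\kappa\to V_\kappa\). Since \(\power(\nu)\subseteq j(V_\kappa)\), there is an \(h\colon\theta\to j(\kappa)\) such that \(j(e)\circ h\) enumerates \(\power(\nu)\). Let \(K\) be given by (b). In \(N[K]\) there is an \(N\)-ultrafilter \(D\) on \(j(\nu)\) which is \(j(\kappa)\)-complete for sequences from \(N\), gives a wellfounded ultrapower \(k\colon N\to N'\), and contains the sets
\[\set{y<j(\nu)}{j(f_\beta)(y)=h(\beta)}\qquad(\beta<\theta)\,.\]
As \(N[K]\) is an inner model of \(V\), the embedding \(k\) is definable in \(V\) and we may take \(N'\) to be transitive. By completeness \(k\) is the identity below \(j(\kappa)\), so it fixes every subset of \(\nu\). Let \(a=[\mathrm{id}]_D\). For each \(\beta<\theta\) we get
\[k(j(e\circ f_\beta))(a)=k\bigl(j(e)(h(\beta))\bigr)=j(e)(h(\beta))\,.\]

Let \(W=\set{A\subseteq\nu}{a\in k(j(A))}\). This is a \(\kappa\)-complete ultrafilter in \(V\). The last display shows that the range of the factor map \(\sigma\colon\Ult(V,W)\to N'\), given by \(\sigma([f]_W)=k(j(f))(a)\), includes \(\power(\nu)\). The set \(\power(\nu)\) is transitive and \(\sigma^{-1}\) is the transitive collapse of the range of \(\sigma\). So \(\power(\nu)\subseteq\Ult(V,W)\) and \(\sigma\) is the identity on it. Finally, \(\sigma(j_W(\kappa))=k(j(\kappa))>\kappa=\sigma(\kappa)\), so the critical point of \(j_W\) is \(\kappa\).
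\end{proof}

Hypothesis (a) will come from a preparatory iteration. We spend the rest of this subsection verifying (b) for our two forcing notions, beginning with a standard construction.

\begin{lemma}\label{lem:small}
Suppose that \(2^\kappa=\kappa^+\) and that \(j\colon V\to N\) is a closed \((\kappa,\lambda)\)-extender embedding. If \(\R\) is a \(<\kappa\)-strategically closed poset of size \(\kappa\), then \(V\) contains a \(j(\R)\)-generic filter over \(N\).
\end{lemma}

\begin{proof}
For \(f\colon\kappa\to\power(\R)\), let \(D_f\) be the intersection of those sets \(j(f)(b)\), for \(b<\lambda\), which are dense and open in \(j(\R)\). Since \(j(\R)\) is \(\leq\lambda\)-strategically closed in \(N\), each \(D_f\) is a dense set in \(N\), and every dense open set in \(N\) includes some \(D_f\). There are \(\kappa^+\) many functions \(f\). We meet the sets \(D_f\) one at a time, playing against a winning strategy for player II from \(N\). All proper initial segments of the play belong to \(N\), so the construction does not break down.
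\end{proof}

To spread a generic for \(j(\C(\kappa,\kappa))\) over more coordinates, we use an injection of \(j(\theta)\) into \(j(\kappa)\) whose small pieces lie in \(N\). This idea is due to Ben Shalom~\cite{BenShalom}, who constructed such maps below \(\kappa^{+\kappa}\). The principle \((*)_\kappa\) lets us get past the singular cardinals of cofinality \(\kappa\).

\begin{lemma}\label{lem:filtration}
Assume \((*)_\kappa\) and let \(\mu>\kappa\) be a cardinal. There is a sequence \(\seq{X_\zeta}{\zeta<\eta}\), with \(\eta\leq\mu^+\), of subsets of \(\mu\) of size less than \(\mu\) such that, for each \(T\in[\mu]^{\leq\kappa}\):
\begin{enumerate}
\item \(T\) is covered by fewer than \(\kappa\) many of the sets \(X_\zeta\);
\item for all but at most \(\kappa\) many \(\zeta\), there is a \(\zeta'<\zeta\) with \(T\cap X_\zeta\subseteq X_{\zeta'}\).
\end{enumerate}
\end{lemma}

\begin{proof}
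If \(\cf(\mu)\neq\kappa\), take \(X_\zeta=\zeta\) for \(\zeta<\mu\). Clause (1) is clear, and the exceptions in (2) are the strict suprema of initial segments of \(T\).

Suppose that \(\cf(\mu)=\kappa\). Fix an approaching sequence \(\seq{\mathcal A_\beta}{\beta<\mu^+}\), an enumeration \(\seq{T_\beta}{\beta<\mu^+}\) of \([\mu]^{\leq\kappa}\), and an increasing sequence \(\seq{\mu_m}{m<\kappa}\) of cardinals above \(\kappa\) with supremum \(\mu\). We define sets \(X_\beta^m\subseteq\mu\) of size at most \(\mu_m\) by recursion on \(\beta<\mu^+\). Let \(\mathcal Y_\beta\) consist of the sets \(X^m_{\beta'}\) for \(\beta'<\beta\) and \(m<\kappa\), together with the sets \(\bigcup_{\beta'\in c}X^m_{\beta'}\) for \(c\in\mathcal A_\beta\) and \(m<\kappa\). This is a family of at most \(\mu\) many sets of size less than \(\mu\). Enumerate it in order type at most \(\mu\), and let \(X_\beta^m\) be the union of \(T_\beta\) and those of its first \(\mu_m\) members which have size at most \(\mu_m\). Then every member of \(\mathcal Y_\beta\) is included in some \(X^m_\beta\).

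List the sets \(X^m_\beta\) in the lexicographic order of the pairs \((\beta,m)\). Clause (1) holds because \(T_\beta\subseteq X^0_\beta\). For (2), fix \(T\) and call \(\beta\) \emph{new} if some \(T\cap X^m_\beta\) is not included in any \(X^{n}_{\beta'}\) with \(\beta'<\beta\). It is enough to see that there are at most \(\kappa\) many new ordinals.

If not, let \(\gamma\) be the supremum of the first \(\kappa^+\) of them, and let \(A\subseteq\gamma\) be the cofinal set provided by the approaching sequence. Since \(|T\times\kappa|\leq\kappa\), there is a proper initial segment \(c\) of \(A\) such that
\[T\cap\bigcup_{\beta\in A}X^n_\beta=T\cap\bigcup_{\beta\in c}X^n_\beta\qquad\text{for all }n<\kappa\,.\]
Choose \(\beta^*<\gamma\) with \(c\in\mathcal A_{\beta^*}\). Any \(X^m_\beta\) with \(\beta<\gamma\) is included in some \(X^n_{\beta'}\) with \(\beta'\in A\). So \(T\cap X^m_\beta\) is included in a member of \(\mathcal Y_{\beta^*}\), and hence in some \(X^{n'}_{\beta^*}\). Thus no ordinal strictly between \(\beta^*\) and \(\gamma\) is new, which is a contradiction.
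\end{proof}

\begin{lemma}\label{lem:injection}
Assume \((*)_\kappa\). Let \(j\colon V\to N\) be a closed \((\kappa,\lambda)\)-extender embedding and let \(\theta\) be a cardinal with \(\theta^+<j(\kappa)\). Then there is an injection \(\iota\colon j(\theta)\to j(\kappa)\) such that \(\iota\rest j(T)\in N\) for all \(T\in[\theta]^{\leq\kappa}\).
\end{lemma}

\begin{proof}
We find such an injection \(\iota_X\colon j(X)\to j(\kappa)\) for every \(X\subseteq\theta\), by induction on \(|X|\). If \(|X|\leq\kappa\), apply \(j\) to an injection of \(X\) into \(\kappa\). Otherwise, composing with the image under \(j\) of a bijection, we may assume that \(X\) is a cardinal \(\mu>\kappa\). Take the sets \(X_\zeta\) from Lemma~\ref{lem:filtration}.

Each \(\xi<j(\mu)\) lies in \(j(T)\) for some \(T\in[\mu]^{\leq\kappa}\), by~\eqref{eq:cover}. By clause (1) of that lemma it then lies in some \(j(X_\zeta)\). Let \(\zeta(\xi)\) be the least such \(\zeta\), and use G\"odel pairing to define the injection
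\[\iota_\mu(\xi)=\langle\zeta(\xi),\iota_{X_{\zeta(\xi)}}(\xi)\rangle<j(\kappa)\,.\]
Given \(T\in[\mu]^{\leq\kappa}\), let \(E\) be the set of exceptions in clause (2). If \(\xi\in j(T)\), then \(\zeta(\xi)\in E\) by minimality. So \(\iota_\mu\rest j(T)\) is definable from the sequence \(\seq{\iota_{X_\zeta}\rest j(T\cap X_\zeta)}{\zeta\in E}\). This is a sequence of at most \(\kappa\) many elements of \(N\), and it belongs to \(N\).
\end{proof}

In the next two lemmas \(\dot t\) names the union of the generic filter on the first factor of \(\R\).

\begin{lemma}\label{lem:cohen}
Under the hypotheses of Lemma~\ref{lem:injection}, the poset \(\R=\C(\kappa,\theta)\times\S_\kappa\) satisfies (b) of Lemma~\ref{lem:absorb}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small} there is a pair \((c,S)\in V\) which is generic over \(N\) for \(j(\C(\kappa,\kappa)\times\S_\kappa)\), where \(c\colon j(\kappa)\to j(\kappa)\). Given \(h\), define \(t\colon j(\theta)\to j(\kappa)\) by
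\[t(j(\beta))=h(\beta)\quad\text{for }\beta<\theta\,,\qquad t(\xi)=c(\iota(\xi))\quad\text{for }\xi\notin j[\theta]\,.\]
Let \(T\in[\theta]^{\leq\kappa}\). The set \(j(T)\cap j[\theta]=j[T]\) and the function \(t\rest j[T]\) are in \(N\), by closure. The restriction of \(\iota\) to \(B=j(T)\setminus j[T]\) is an injection in \(N\), so \((t\rest B,S)\) is generic over \(N\) for \(\C(j(\kappa),B)^N\times j(\S_\kappa)\). The remaining part \(t\rest j[T]\) is a single condition which is defined on all the remaining coordinates of \(j(T)\). Therefore \((t\rest j(T),S)\) is generic over \(N\) for \(j(\C(\kappa,T)\times\S_\kappa)\).

A maximal antichain of \(j(\R)\) in \(N\) has size at most \(j(\kappa)\) there. By~\eqref{eq:cover} it is contained in one of the posets \(j(\C(\kappa,T)\times\S_\kappa)\), so the filter determined by \((t,S)\) meets it.
\end{proof}

\begin{lemma}\label{lem:branch}
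Suppose that \(V\) is the extension of a model of GCH by a generic \(F\subseteq\F_\kappa\), and that \(j\colon V\to N\) is a closed \((\kappa,\lambda)\)-extender embedding. Then \(\R=\Q_F\times\S_\kappa\) satisfies (b) of Lemma~\ref{lem:absorb} for \(\theta=\kappa^{++}\).
\end{lemma}

\begin{proof}
For \(T\in[\theta]^{\leq\kappa}\) choose \(p^T\in F\) with domain \(T\), and let \(u_T=j(p^T)_\kappa\). This is an element of \(j(\Q_F)\) with domain \(j(T)\). If \(T\subseteq T'\), then \(p^T_x\subseteq p^{T'}_x\) for all large \(x<\kappa\), and so \(u_T\subseteq u_{T'}\). By~\eqref{eq:cover} the union of the \(u_T\) is a function \(u\colon j(\theta)\to j(\kappa)\).

Given \(h\), let \(t\) be obtained from \(u\) by changing the value at \(j(\beta)\) to \(h(\beta)\), for each \(\beta<\theta\). Then \(t\rest j(T)\) differs from \(u_T\) only on \(j[T]\), a set of size at most \(\kappa\). So it belongs to \(N\), and to \(j(\Q_F)\). These conditions generate a filter \(K_0\subseteq j(\Q_F)\). By Lemma~\ref{lem:forest}(2), elementarity and~\eqref{eq:cover}, every dense open subset of \(j(\Q_F)\) in \(N\) is sealed by some \(j(T)\), and so contains \(t\rest j(T)\). Hence \(K_0\) is generic over \(N\).

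Lemma~\ref{lem:small} gives a \(j(\S_\kappa)\)-generic filter \(S\) over \(N\). Since \(j(\Q_F)\) is \(\leq j(\kappa)\)-distributive in \(N\), it adds no subsets of \(j(\S_\kappa)\). So \(S\) is generic over \(N[K_0]\), and we can take \(K=K_0\times S\).
\end{proof}

\subsection{The proofs}

We can now build the two models.

\begin{proof}[Proof of Main Theorems~\ref{main:least} and~\ref{main:sharp}]
Let \(\kappa\) be supercompact, with no inaccessible cardinal above it. In \emph{case A}, which will give Main Theorem~\ref{main:least}, we assume \((*)_\kappa\), as we may by Lemma~\ref{lem:ground}. In \emph{case B}, which will give Main Theorem~\ref{main:sharp}, we assume GCH.

In case A fix a Laver function \(\ell\colon\kappa\to\kappa\), so that for every regular \(\theta>\kappa\) some normal fine measure on \(\power_\kappa(\theta)\) has an ultrapower embedding \(i\) with \(i(\ell)(\kappa)=\theta\)~\cite{Laver}. The target of \(i\) has no inaccessibles in \((\kappa,\theta]\), so we may assume that \(\ell(\alpha)\) is always below the least inaccessible above \(\alpha\).

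Let \(\P\) be the Easton support iteration of length \(\kappa\) which first adds a Cohen real and afterwards acts only at Mahlo cardinals \(\alpha\), as follows.
\begin{itemize}
\item In case A it forces with \(\C(\alpha,\ell(\alpha))\times\S_\alpha\) if \(\alpha\) is strong in \(V\), and does nothing otherwise.
\item In case B it adds a generic \(F_\alpha\subseteq\F_\alpha\). If \(\alpha\) is strong in \(V\), it then forces with \(\Q_{F_\alpha}\times\S_\alpha\).
\end{itemize}
Let \(G\subseteq\P\) be generic. Let \(\F\) be trivial in case A and \(\F_\kappa^{V[G]}\) in case B, and let \(F\subseteq\F\) be generic over \(V[G]\). Our model is \(V^*=V[G][F]\).

The poset \(\P\) is \(\kappa\)-cc and has size \(\kappa\). Its stage \(\alpha\) is \(<\alpha\)-strategically closed and is smaller than the next inaccessible. So in case A the model \(V^*\) satisfies \((*)_\kappa\). In case B it satisfies GCH, by Lemma~\ref{lem:forest} and the usual factoring argument.

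\begin{lemma}\label{lem:leaststrong}
In \(V^*\), the cardinal \(\kappa\) is the least strong cardinal and is not \(\kappa^+\)-supercompact.
\end{lemma}

\begin{proof}
Let \(\lambda\) be the \(\kappa^+\)-th beth fixed point above a given ordinal greater than \(\kappa\). By Fact~\ref{fact:extender} there is a closed \((\kappa,\lambda)\)-extender embedding \(j\colon V\to N\) such that \(V_\lambda\subseteq N\) and \(\kappa\) is not strong in \(N\). Then \(N\) has no inaccessibles in \((\kappa,\lambda]\), and
\[j(\P)=\P*\dot\F*\dot\P_{\mathrm{tail}}\,,\]
where the last factor is \(\leq\lambda\)-strategically closed in \(N[G][F]\). This model is closed under \(\kappa\)-sequences in \(V^*\). Each of its dense open subsets of \(\P_{\mathrm{tail}}\) has a name of the form \(j(f)(b)\), with \(b<\lambda\) and \(f\colon\kappa\to V_{\kappa+1}\) in \(V\), and there are \(\kappa^+\) many such \(f\). The argument of Lemma~\ref{lem:small} gives a generic for \(\P_{\mathrm{tail}}\) in \(V^*\), and we lift \(j\) to \(V[G]\).

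Since \(\F\) is \(\leq\kappa\)-distributive and the lift is still generated by functions on \(\kappa\), the image \(j[F]\) generates a generic for \(j(\F)\). So \(j\) lifts to all of \(V^*\). The target includes \(N[G][F]\), and therefore \((V_\lambda)^{V^*}\). This shows that \(\kappa\) is strong in \(V^*\).

If some \(\alpha<\kappa\) were strong in \(V^*\), it would be strong in \(V\) by Fact~\ref{fact:gap}, and we would have forced with \(\S_\alpha\). The nonreflecting set added there remains stationary in \(V^*\), because the other factor at stage \(\alpha\) is countably closed and the later forcing adds no subsets of \(\alpha\). So \(\alpha\) would not even be weakly compact. Thus \(\kappa\) is the least strong cardinal, and since \(2^\kappa=\kappa^+\), Fact~\ref{fact:AC} shows that it is not \(\kappa^+\)-supercompact.
\end{proof}

Work in \(V^*\). In case A let \(\nu>\kappa\) be any regular cardinal, and put \(\theta=\nu^+\) and \(\R=\C(\kappa,\theta)\times\S_\kappa\). In case B let \(\nu=\kappa^+\), and put \(\theta=\kappa^{++}\) and \(\R=\Q_F\times\S_\kappa\). In both cases \(\nu^{<\kappa}=\nu\) and \(\theta=2^\nu\). Let \(\dot t\) name the function from \(\theta\) to \(\kappa\) added by the first factor of \(\R\).

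\begin{lemma}\label{lem:genericembedding}
In \(V^*\), the poset \(\R\) satisfies (a) of Lemma~\ref{lem:absorb}.
\end{lemma}

\begin{proof}
Let \(H\subseteq\R\) be generic over \(V^*\). In \(V\), let \(i\colon V\to M\) be the ultrapower by a normal fine measure on \(\power_\kappa(\theta)\), chosen in case A so that \(i(\ell)(\kappa)=\theta\). By Fact~\ref{fact:AC}, \(\kappa\) is strong in \(M\). Hence
\[i(\P)=\P*\dot\F*\dot\R*\dot\P_{\mathrm{tail}}\,,\]
and the last factor is \(\leq\theta^+\)-strategically closed in \(M[G][F][H]\), because \(M\) has no inaccessibles in \((\kappa,\theta^+]\). The first three factors are \(\theta^+\)-cc, so \(M[G][F][H]\) is closed under \(\theta\)-sequences in \(V^*[H]\). It has at most \(|i(\kappa^+)|\leq 2^\theta=\theta^+\) many dense subsets of \(\P_{\mathrm{tail}}\). We meet them in turn, working in \(V^*[H]\), and obtain a lift \(i\colon V[G]\to M[i(G)]\) whose target is still closed under \(\theta\)-sequences.

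In case B we must also lift through \(\F\). The set \(i[F]\) belongs to \(M[i(G)]\) and is a directed set of size \(\theta<i(\kappa)\), so it has a lower bound in \(i(\F)\) by Lemma~\ref{lem:forest}(1). The poset \(i(\F)\) is \(\leq\theta\)-closed in \(V^*[H]\), and by its chain condition it has at most \(|i(\kappa^{++})|\leq\theta^+\) many maximal antichains in \(M[i(G)]\). So we can build a generic containing this lower bound and lift once more.

In either case \(V^*[H]\) has an embedding \(i\colon V^*\to M^*\) with critical point \(\kappa\) such that \(H\) and \(i\rest\theta\) belong to \(M^*\) and \(\theta<i(\kappa)\). This gives (a).
\end{proof}

To conclude, apply Fact~\ref{fact:extender} in \(V^*\), where \(\kappa\) is strong by Lemma~\ref{lem:leaststrong}. We get a closed \((\kappa,\lambda)\)-extender embedding \(j\colon V^*\to N\) with \(\lambda>\theta^+\) and \(\power(\nu)\subseteq N\). Hypothesis (a) of Lemma~\ref{lem:absorb} holds by Lemma~\ref{lem:genericembedding}. Hypothesis (b) holds by Lemma~\ref{lem:cohen} in case A and by Lemma~\ref{lem:branch} in case B. Therefore \(\UCP(\kappa,\nu)\) is witnessed in \(V^*\) by an ultrafilter on \(\nu\).

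In case A the model \(V^*\) does not depend on \(\nu\), so \(\kappa\) is ultrapower-strong there. In case B the ultrapower includes \(\power(\kappa^+)\), hence \(H_{\kappa^{++}}\), and hence \(V_{\kappa+2}\). Together with Lemma~\ref{lem:leaststrong}, this proves both theorems.
\end{proof}

In the model of Main Theorem~\ref{main:least} the continuum function has arbitrarily large gaps below \(\kappa\), and Corollary~\ref{cor:bounded} shows that this cannot be avoided. We started from a supercompact cardinal, and we do not know whether that much is needed.

\begin{question}
Is the existence of an ultrapower-strong cardinal equiconsistent with the existence of a supercompact cardinal?
\end{question}

\end{document}
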